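# The edge-connectivity threshold for modulo factors with bounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasanvand proved that a $(3k-3)$-edge-connected bipartite graph has a factor with any compatible prescription of degrees modulo $k$, in which every degree differs from half the original degree by less than $k$. For general graphs he used $6k-2$ edge-disjoint spanning trees, or edge-connectivity $6k-7$ with a slightly weaker conclusion. We prove that edge-connectivity $2k$ suffices for bipartite graphs, and that $2k+2$ suffices for all graphs apart from one necessary exception. We also construct $(2k-1)$-edge-connected bipartite counterexamples for every $k\ge7$. Thus the bipartite threshold is exactly $2k$ for all $k\ge 7$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. A loop adds 2 to the degree and is an odd cycle. We write $\delta(A)$ for the set of edges with exactly one end in $A$, $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number between disjoint sets $A$ and $B$. For a function $g$ on the vertices, $g(A)=\sum_{v\in A}g(v)$.

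Fix an integer $k\ge1$, a graph $G=(V,E)$ and a function $f:V\to\mathbb Z$. An *$f$-factor* is a spanning subgraph $H$ with $d_H(v)\equiv f(v)\pmod k$ for all $v$. Call it *centred* if
$$|d_H(v)-d_G(v)/2|<k\qquad(v\in V).$$
This is the same as Hasanvand's bound $\lfloor d_G(v)/2\rfloor-(k-1)\le d_H(v)\le\lceil d_G(v)/2\rceil+(k-1)$.

The function $f$ is *compatible* if, for every partition $V=X\cup Y$ (one part may be empty), there are integers $0\le m_X\le e(X)$ and $0\le m_Y\le e(Y)$ with
$$f(X)-2m_X\equiv f(Y)-2m_Y\pmod k.\tag{1}$$
Compatibility is necessary for the existence of an $f$-factor. The *bipartite index* $bi(G)$ is the minimum of $e(X)+e(Y)$ over these partitions.

### Previous results

Thomassen [14] and Thomassen, Wu and Zhang [15] obtained $f$-factors from the orientation theorem of Lovász, Thomassen, Wu and Zhang [9]. Hasanvand [4] added degree bounds.

* **His main theorem** [4, Theorem 4.1]. Let $G$ be bipartite with parts $X,Y$, and let $f(X)\equiv f(Y)\pmod k$. Suppose $G$ is essentially $(3k-3)$-edge-connected and $d_G(v)\ge 2k-1+[f(v)]_k$ for all $v$, where $[\cdot]_k$ is the residue in $\{-1,\dots,k-2\}$. Then $G$ has a centred $f$-factor. Here "essentially" exempts the cuts around single vertices.
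* If $G$ is $(6k-7)$-edge-connected and $f$ is compatible, there is an $f$-factor with $-k<d_H(v)-d_G(v)/2\le k$ for all $v$ [4, Theorems 1.3 and 5.1].
* If $G$ has $6k-2$ edge-disjoint spanning trees and $f$ is compatible, there is a centred $f$-factor, apart from the exception in Theorem 2 below [4, Theorem 5.6].

Recently Jafari [5], using a method of Alon, Bucić and Davies [1], proved that edge-connectivity $2k$ suffices to prescribe out-degrees modulo $k$. This gives $f$-factors in $2k$-edge-connected bipartite graphs. He also obtained the bound $2k+2$ for modulo-$k$ orientations of essentially $k$-unbalanced signed graphs, with $k$ odd, improving [10]. His estimate for the deviation at $v$ is proportional to $d_G(v)$, so it does not give centred factors.

The examples of Han, Li, Wu and Zhang [3] show that $2k-1$ is insufficient for orientations when $k\ge11$ is odd.

### New results

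Call $v$ *neutral* if $f(v)-d_G(v)/2\in k\mathbb Z$, and *active* otherwise.

**Theorem 1.** *Let $G$ be bipartite with parts $X,Y$, and let $f(X)\equiv f(Y)\pmod k$. If every two active vertices are joined by $2k$ edge-disjoint paths, then $G$ has a centred $f$-factor $H$.*

*Moreover, at one chosen vertex $z$, the degree $d_H(z)$ may be prescribed to be any integer congruent to $f(z)$ at distance less than $k$ from $d_G(z)/2$.*

In particular, it suffices that $G$ is essentially $2k$-edge-connected and its active vertices have degree at least $2k$.

**Theorem 2.** *Let $f$ be compatible with $G$. Suppose that either*

1. *$G$ is $(2k+2)$-edge-connected; or*
2. *$G$ is $2k$-edge-connected, and $bi(G)\le k$ or $G$ has no two vertex-disjoint odd cycles.*

*Then $G$ has a centred $f$-factor unless all vertices are neutral and $|E|$ is odd.*

*In that exceptional case no centred $f$-factor exists. However, for each vertex $z$ there is an $f$-factor with $d_H(z)=d_G(z)/2+k$ and $d_H(v)=d_G(v)/2$ for all $v\ne z$.*

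**Theorem 3.** *For every $k\ge7$ there are a $(2k-1)$-edge-connected bipartite graph and a compatible $f$ for which there is no $f$-factor at all.*

For every $k\ge7$, the thresholds for centred factors are therefore as follows.

| Class | Sufficient condition in [4] | Edge-connectivity threshold |
|---|---|---|
| Bipartite graphs | edge-connectivity $3k-3$ | exactly $2k$ |
| All graphs, apart from the exception | $6k-2$ edge-disjoint spanning trees | between $2k$ and $2k+2$ |

The upper bounds improve those of [4] for $k\ge4$ and $k\ge3$, respectively. Relative to [5], the new content is that Hasanvand's degree bounds cost no additional connectivity, for every modulus and every compatible prescription. To my knowledge, Theorem 3 is new for $k=7$, $k=9$ and all even $k\ge8$. Its proof also refutes, for $p=3,4$, Lai's conjecture [7] that $(4p+1)$-edge-connected graphs are strongly $\mathbb Z_{2p+1}$-connected.

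One case of [4, Theorem 4.1] is not recovered. That theorem allows an active vertex of degree exactly $2k-1$ when $f(v)\equiv0$ or $-1$, whereas Theorem 1 needs degree $2k$. I also do not close the gap of two for general graphs, and I do not claim sharpness for $k\le6$.

### Method

The upper bounds rest on the covering lemma behind [5] and on splitting off. We split off in a scaled real relaxation until all neutral vertices disappear and the graph is regular. The degree bounds then hold automatically. If the frustration index reaches a critical value first, we pass to a rooted extension problem instead. We round to an integral solution only after returning to the original graph.

Tracking frustration during splitting, and replacing negative edges by edges to a root, come from [4, 10, 17]. Naserasr [12] combines edge doubling and splitting with Jafari's method for circular flows.

## 2. Tools

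### Bidirected graphs

In a *bidirected graph*, each of the two ends of an edge has a sign. An edge $e$ with ends $(u,\varepsilon)$ and $(v,\varepsilon')$ has vector
$$b_e=\varepsilon\mathbf 1_u+\varepsilon'\mathbf 1_v.$$
The edge is *positive* if $\varepsilon=-\varepsilon'$, and *negative* otherwise. For $h\in\mathbb R^E$, put
$$\partial h=\sum_e h_eb_e,\qquad \|h\|=\max_e|h_e|.$$

*Reversing* an edge negates both its signs and its value $h_e$, and leaves $\partial h$ unchanged. *Switching* at $v$ negates all signs at $v$. This negates $\partial h(v)$, and we always negate any target value at $v$ at the same time.

The *frustration index* $\nu(G)$ is the least number of negative edges obtainable by switching. If every end has sign $+$, then $\nu(G)=bi(G)$.

To *split off* two ends at $v$ belonging to distinct edges, reverse one edge if necessary so that these ends have opposite signs. Then delete the two ends and merge the two edges. The vector of the new edge is the sum of the two old vectors. So any $h$ on the new graph lifts to the old graph with the same $\partial h$ and the same norm. Under each switching, splitting off lowers the number of negative edges by 0 or 2.

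A positive loop has vector zero, so it can be deleted and given value zero.

**Splitting theorem** (Lovász [8]; see also Mader [11]). *Suppose all degrees are even, and $v$ is a non-isolated vertex without loops. Then two edges at $v$ can be split off without changing the maximum number of edge-disjoint paths between any two vertices other than $v$.*

In particular, suppose the graph is $\lambda$-edge-connected, $\lambda$ is even and $d(v)>\lambda$. Then this splitting preserves $\lambda$-edge-connectivity, since every cut except $\delta(v)$ separates two vertices other than $v$.

We use two further elementary facts. First, let $F$ be the edge set of a connected subgraph with vertex set $A$. The vectors $b_e$, $e\in F$, have rank $|A|-1$ if some switching makes all of $F$ positive, and rank $|A|$ otherwise. Indeed, a vector in $\mathbb R^A$ orthogonal to all of them has constant absolute value and is determined by one coordinate. Rank is additive over components.

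Second, in a $2q$-regular $2q$-edge-connected graph,
$$e(A)=q|A|-\tfrac12|\delta(A)|\le q(|A|-1)\qquad(\varnothing\ne A\subsetneq V).\tag{2}$$

### The covering lemma

The next lemma is a form of the approximation principle of [1, 5]; see also the energy proof for graphs in [12]. We include a proof for completeness.

**Lemma 4.** *Let the integer vectors $(b_e)_{e\in E}$ span a space $W$ and generate a lattice $\Lambda$. Let $q\ge1$ be an integer. Suppose that $|E|=q\dim W$ and $|F|\le q\operatorname{rank}F$ for every $F\subseteq E$. Then for each $a\in W$ there is $h$ with*
$$\|h\|\le\frac1{2q},\qquad \sum_e h_eb_e\in a+\Lambda.$$

*Proof.* We may assume $W\ne0$, and we use coordinates on $W$. By Edmonds' matroid partition theorem [2], the rank inequalities allow $E$ to be partitioned into $q$ independent sets $T_1,\dots,T_q$. By counting, each is a basis.

For $t\in\mathbb R^E$, put $w_e=\exp(t_e)$ and
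$$L=\sum_e w_eb_eb_e^{\mathsf T},\qquad \Phi(t)=\log\det L-\frac1q\sum_e t_e.$$
By Cauchy–Binet, there is $c>0$, independent of $t$, with $\det L\ge c\prod_{e\in T_i}w_e$ for each $i$. Averaging logarithms shows that $\Phi$ is bounded below.

For $\epsilon>0$, the function $\Phi(t)+\epsilon(1+\sum_e t_e^2)^{1/2}$ therefore attains a minimum. Differentiating there gives
$$w_e\,b_e^{\mathsf T}L^{-1}b_e\le 1/q+\epsilon\qquad(e\in E).$$

Choose $y\in a+\Lambda$ minimizing $y^{\mathsf T}L^{-1}y$. Comparison with $y\pm b_e$ gives
$$|b_e^{\mathsf T}L^{-1}y|\le\tfrac12\, b_e^{\mathsf T}L^{-1}b_e.$$
Hence $h_e=w_eb_e^{\mathsf T}L^{-1}y$ satisfies $\sum_e h_eb_e=y$ and $\|h\|\le(1/q+\epsilon)/2$. Let $\epsilon\to0$ and take a convergent subsequence. The set $a+\Lambda$ is closed, so the limit is as required. ∎

## 3. Real solutions with bounded boundary

Fix an integer $\lambda\ge1$. Given a real function $\alpha$ on the vertices, call $v$ *neutral* if $\alpha(v)\in\mathbb Z$, and *active* otherwise. Say that $h$ *fits $\alpha$ at $v$* if
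$$\partial h(v)-\alpha(v)\in\mathbb Z\quad\text{and}\quad|\partial h(v)|<1.$$
The following two observations drive the proofs.

**(O1)** If $v$ is active, $d(v)=\lambda$ and $\|h\|\le1/\lambda$, then the first condition implies the second. Indeed, $|\partial h(v)|\le1$ and $\partial h(v)$ is not an integer.

**(O2)** We may replace every edge by $m$ parallel copies and $\lambda$ by $m\lambda$, dividing any prescribed value equally among the copies. Cut sizes and $\nu$ are multiplied by $m$. Summing over the copies turns a solution of norm at most $1/(m\lambda)$ into one of norm at most $1/\lambda$ on the original graph.

**Lemma 5.** *Let all edges of $G$ be positive, and let $r$ be a vertex of degree $\lambda$ without loops. Let $\alpha$ be defined on $V-r$, with a nonempty set $R$ of active vertices. Suppose each vertex of $R$ is joined to $r$ by $\lambda$ edge-disjoint paths. Let $h_0$ be given on $\delta(r)$, with*
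$$\|h_0\|\le1/\lambda,\qquad \partial h_0(r)+\alpha(V-r)\in\mathbb Z.$$
*Then $h_0$ extends to an $h$ with $\|h\|\le1/\lambda$ that fits $\alpha$ at every vertex other than $r$.*

*Proof.* By (O2), assume that all degrees are even and $\lambda=2q$. We delete loops whenever they occur.

Use the splitting theorem to isolate each neutral vertex, and delete it. The remaining graph, on $R\cup\{r\}$, is $\lambda$-edge-connected. Now split off at vertices of degree greater than $\lambda$. We reach a $\lambda$-regular $\lambda$-edge-connected graph $G'$.

Throughout this process $|\delta(r)|=\lambda$, so two edges at $r$ are never merged with each other. Hence the prescribed values pass consistently to the edges of $G'$ at $r$.

The graph $G'-r$ has $q(|R|-1)$ edges. By (2), its edge vectors satisfy the rank inequalities of Lemma 4. They therefore span the sum-zero subspace of $\mathbb R^R$.

The function $\alpha-\partial h_0$ on $R$, computed in $G'$, has sum $\alpha(R)+\partial h_0(r)$, which is an integer. Subtract this integer at one vertex and apply Lemma 4 to $G'-r$. Together with $h_0$, this gives $h$ on $G'$ with $\|h\|\le1/\lambda$ and $\partial h-\alpha$ integral on $R$. By (O1), it fits $\alpha$ on $R$.

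Lift $h$ to $G$. Its boundary is zero at every deleted neutral vertex, so it fits $\alpha$ there too. ∎

Call $(G,\alpha)$ *good* if it has an active vertex and one of the following holds:

* $G$ is $\lambda$-edge-connected; or
* there is a neutral vertex $w$ without loops such that any two vertices other than $w$ are joined by $\lambda$ edge-disjoint paths.

**Lemma 6.** *Let $(G,\alpha)$ be good. Suppose that $G$ has exactly $\nu(G)$ negative edges and that $\nu(G)\le\lambda/2$. Let $h_0$ be given on the negative edges, with*
$$\|h_0\|\le1/\lambda,\qquad\partial h_0(V)-\alpha(V)\in\mathbb Z.$$
*Then $h_0$ extends to an $h$ with $\|h\|\le1/\lambda$ that fits $\alpha$ everywhere.*

*Proof.* Add a vertex $r$. Replace each negative edge $e$, with vector $\varepsilon(\mathbf 1_u+\mathbf 1_v)$, by two edges with vectors $\varepsilon(\mathbf 1_u-\mathbf 1_r)$ and $\varepsilon(\mathbf 1_v-\mathbf 1_r)$. Give both the value $h_0(e)$. Add $\lambda-2\nu(G)$ positive edges of value zero between $r$ and an active vertex.

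Now $d(r)=\lambda$, and the prescribed boundary at $r$ is $-\partial h_0(V)$. By Lemma 5 and Menger's theorem, it suffices to show that each $A\subseteq V$ containing an active vertex has cut size at least $\lambda$ in the new graph.

This is clear for $A=V$. For any other $A$, the new cut is at least as large as the old one. So only $A=V-w$, in the second alternative of goodness, remains.

Let $w$ meet $p$ positive and $n$ negative edges of $G$. Then $p\ge n$, since otherwise switching at $w$ would reduce the number of negative edges. The new cut of $V-w$ has size $\lambda-n+p\ge\lambda$. ∎

**Proposition 7.** *Let $(G,\alpha)$ be good, with $\nu(G)\ge\lambda/2$. Then there is an $h$ with $\|h\|\le1/\lambda$ that fits $\alpha$ everywhere and satisfies*
$$\partial h(V)-\alpha(V)\in2\mathbb Z.\tag{3}$$

*Proof.* The conclusion is invariant under switching, because $\partial h-\alpha$ is integral. By transferring integers to an active vertex, we may assume that $\alpha$ is zero at all neutral vertices.

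Use (O2) with $m=4$. Then all degrees are even, $\lambda=2q$, and both $q$ and $\nu(G)$ are even. We prove the proposition under these extra assumptions by induction on $|V|+|E|$.

Suppose first that $\nu(G)=q$. Switch and reverse edges so that there are exactly $q$ negative edges, each with two $+$ signs. Give each of them the value $t$, where
$$|t|\le1/\lambda,\qquad 2qt-\alpha(V)\in2\mathbb Z.$$
Such a $t$ exists because $2qt$ ranges over $[-1,1]$. Lemma 6 extends this assignment. Positive edges contribute zero to $\partial h(V)$, so (3) holds.

Now suppose that $\nu(G)\ge q+2$. All cuts are even, so the number of negative edges is even under every switching. Consequently any one splitting leaves $\nu$ even and at least $q$. Apply the first available reduction in the following list.

1. **There is a loop.** Delete it if it is positive. If it is negative, split off one of its ends with another edge at the same vertex. Such an edge exists because $\nu\ge2$ and $G$ is connected apart from a possibly isolated $w$. In either case the underlying graph merely loses a loop.
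2. **There is a neutral vertex.** If $G$ is $\lambda$-edge-connected, let $w$ be any neutral vertex. Otherwise let $w$ be the vertex in the definition of goodness. Delete $w$ if it is isolated, and apply the splitting theorem at $w$ if it is not.
3. **Some degree exceeds $\lambda$.** All vertices are now active, so $G$ is $\lambda$-edge-connected. Apply the splitting theorem at that vertex.

Each reduction preserves goodness and the extra assumptions, and a solution lifts back. So if a reduction applies, we are done by induction.

If none applies, then $G$ is $2q$-regular and $2q$-edge-connected, and all its vertices are active. We check $|F|\le q\operatorname{rank}F$ for connected edge sets $F$:

* If $F$ is not spanning, use (2).
* If $F$ is spanning and has rank $|V|$, use $|E|=q|V|$.
* If $F$ is spanning and has rank $|V|-1$, some switching makes it positive. Hence $|F|\le|E|-\nu(G)\le q(|V|-1)$.

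Thus Lemma 4 applies with $W=\mathbb R^V$ and $a=\alpha$. Each $b_e$ is integral with even coordinate sum, so the same is true of $\partial h-\alpha$. By (O1), $h$ fits $\alpha$ everywhere. ∎

## 4. From real solutions to factors

For $x\in[0,1]^E$, let $d_x(v)$ be the sum of $x_e$ over the edges at $v$, counting loops twice. If $G$ is bipartite and $d_x$ is integral, total unimodularity gives a spanning subgraph $H$ with $d_H=d_x$. The same holds whenever the edges with $0<x_e<1$ form a bipartite graph. We call this *bipartite rounding*.

For general graphs we use the following consequence of Tutte's theorem. Similar rounding arguments appear in [5, 6].

**Lemma 8.** *Let $x\in[0,1]^E$, and suppose $g=d_x$ is integral with $g(V)$ even. Suppose also that*
$$\sum_{e\in\delta(A)}\min(x_e,1-x_e)\ge1\tag{4}$$
*whenever both $G[A]$ and $G-A$ are non-bipartite. Then some spanning subgraph has degree function $g$.*

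*Proof.* For disjoint $S,T\subseteq V$, call a component $C$ of $G-(S\cup T)$ *odd* if $g(C)+e(C,T)$ is odd. Let $o(S,T)$ count the odd components. Tutte's theorem [16] says that the required subgraph exists if and only if
$$\eta(S,T):=g(S)+\sum_{v\in T}(d_G(v)-g(v))-e(S,T)-o(S,T)\ge0$$
for all such $S,T$. Moreover, $\eta(S,T)\equiv g(V)\pmod2$.

For a component $C$, put
$$\mu(C)=\sum_{e\in E(C,S)}x_e+\sum_{e\in E(C,T)}(1-x_e).$$
Since $g=d_x$, we have $\eta(S,T)\ge\sum_C\mu(C)-o(S,T)$.

Suppose $C$ is odd and bipartite, with colour classes $C_1,C_2$. For $e\in\delta(C)$, let $\varepsilon_e$ be $1$ or $-1$ according as $e$ meets $C_1$ or $C_2$. Then
$$\sum_{e\in E(C,S)}\varepsilon_ex_e-\sum_{e\in E(C,T)}\varepsilon_e(1-x_e)=g(C_1)-g(C_2)-\sum_{e\in E(C,T)}\varepsilon_e.$$
The right side is an odd integer, so $\mu(C)\ge1$.

If there are at least two non-bipartite components, (4) gives $\mu(C)\ge1$ for each of them. Thus at most one odd component has $\mu(C)<1$, and $\eta(S,T)\ge-1$. Since $\eta(S,T)$ is even, it is nonnegative. ∎

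To prove Theorems 1 and 2, give every edge end the sign $+$ and put
$$\alpha(v)=\frac{f(v)-d_G(v)/2}{k},\qquad x_e=\frac12+kh_e.\tag{5}$$
The two meanings of "active" then agree. If $\|h\|\le1/(2k)$, then $x\in[0,1]^E$. Also
$$d_x=d_G/2+k\,\partial h=f+k(\partial h-\alpha).\tag{6}$$
So if $h$ fits $\alpha$ everywhere, then $d_x$ is integral, and any spanning subgraph with these degrees is a centred $f$-factor.

### Proof of Theorem 1

If all vertices are neutral, take $h=0$ and use bipartite rounding.

Otherwise, switch at every vertex of $Y$. All edges become positive, and the switched function $\alpha$ has sum $(f(X)-f(Y))/k\in\mathbb Z$. In particular, there are at least two active vertices.

A neutral vertex has only one permitted degree, so we may assume that $z$ is active. Prescribing $d_H(z)$ amounts to prescribing $\partial h(z)=a$, where $|a|<1$ and $a-\alpha(z)\in\mathbb Z$.

Add a vertex $r$ and $2k$ edges with vector $\mathbf 1_r-\mathbf 1_z$, each of value $a/(2k)$. Replace $\alpha(z)$ by zero. Every remaining active vertex is joined to $r$ through $z$ by $2k$ edge-disjoint paths. Hence Lemma 5 applies with $\lambda=2k$.

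The resulting $h$ has boundary zero at $z$ in the enlarged graph, and hence boundary $a$ at $z$ in $G$. Undo the switching and use (5), (6) and bipartite rounding. ∎

**Remark.** Let $0<\theta\le1/2$. In the same proof, take $\alpha=(f-\theta d_G)/k$, $x_e=\theta+kh_e$ and $\lambda=\lceil k/\theta\rceil$. It follows that every $\lceil k/\theta\rceil$-edge-connected bipartite graph with $f(X)\equiv f(Y)\pmod k$ has an $f$-factor with $|d_H(v)-\theta d_G(v)|<k$ for all $v$.

### Proof of Theorem 2

Put $\lambda=2k$ if hypothesis 2 holds, and $\lambda=2k+2$ otherwise. In the latter case $bi(G)\ge k+1$.

We first note that if $bi(G)\ge k+1$ and $\|h\|\le1/\lambda$, then the vector $x$ in (5) satisfies the cut hypothesis of Lemma 8. For $\lambda=2k$, there are no two vertex-disjoint odd cycles, so that hypothesis is vacuous. For $\lambda=2k+2$, we have
$$\min(x_e,1-x_e)\ge\frac12-\frac{k}{\lambda}=\frac1\lambda,$$
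and every cut has at least $\lambda$ edges.

Choose a partition $V=X\cup Y$ with $e(X)+e(Y)=bi(G)$. Call the edges inside $X$ or $Y$ *inner*. Take $m_X,m_Y$ as in (1), and put
$$s=(2m_X-e(X))-(2m_Y-e(Y)).$$
Since $k(\alpha(X)-\alpha(Y))=f(X)-f(Y)-e(X)+e(Y)$, condition (1) says that
$$\alpha(X)-\alpha(Y)-s/k\in\mathbb Z.\tag{7}$$

**Case 1: there is an active vertex and $bi(G)\le k$.** Here $\lambda=2k$. Give the value $1/(2k)$ to $m_X$ edges inside $X$ and $m_Y$ edges inside $Y$. Give the value $-1/(2k)$ to the other inner edges.

After switching at $Y$, the inner edges are exactly the negative edges, and their total boundary is $s/k$. By (7), Lemma 6 applies. The resulting $x$ is integral on the inner edges, so bipartite rounding finishes this case.

**Case 2: there is an active vertex and $bi(G)\ge k+1$.** We may assume that $f(V)$ is even. For even $k$ this follows from (1). For odd $k$, add $k$ to one value of $f$ if necessary.

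Apply Proposition 7. By (3) and (6), $d_x(V)$ is even. Lemma 8 gives the factor.

**Case 3: all vertices are neutral.** Then $G$ is Eulerian, and a centred $f$-factor is exactly a spanning subgraph with degrees $d_G/2$. If $|E|$ is even, take alternate edges of an Euler tour. If $|E|$ is odd, no such subgraph exists, because its degree sum would be $|E|$.

It remains to prove the last assertion when $|E|$ is odd. Every cut is even, so $bi(G)$ and $s$ are odd. By (7), $k$ divides $s$. Hence $k$ is odd and $bi(G)\ge|s|\ge k$. For either value of $\lambda$, we therefore have $bi(G)\ge\lambda/2$.

Apply Proposition 7 with target $t\mathbf 1_z$, where $0<t<1$. Fitting this target, together with (3), forces $\partial h=t\mathbf 1_z$. Let $t\to1$ and take a convergent subsequence. We obtain $\|h\|\le1/\lambda$ and $\partial h=\mathbf 1_z$. Thus
$$d_x=d_G/2+k\mathbf 1_z,$$
whose sum $|E|+k$ is even.

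If $bi(G)\ge k+1$, apply Lemma 8. If $bi(G)=k$, then
$$1=|\partial h(X)-\partial h(Y)|\le2\sum_{e\text{ inner}}|h_e|\le1.$$
So every inner edge has $|h_e|=1/(2k)$ and $x_e\in\{0,1\}$, and bipartite rounding applies. ∎

## 5. Edge-connectivity $2k-1$ is not enough

Fix $k\ge7$. We first work with orientations of ordinary graphs.

A *demand* is a function $\beta:V\to\mathbb Z$ with $\beta(v)\equiv d(v)\pmod2$ for all $v$ and $\beta(V)\equiv0\pmod{2k}$. An orientation *meets* $\beta$ if its net outflow $y(v)=d^+(v)-d^-(v)$ satisfies $y\equiv\beta\pmod{2k}$.

We start from a complete graph with added odd cycles, an idea from [3]. The new step turns this graph into a gate in which $k-1$ edge directions force $k$ others.

### Step 1: the core

The *core* $K$ is $K_{2k-2}$ with some extra edges, parallel to existing ones. Its maximum degree is $2k-1$. We give it a demand $\beta_K$ that cannot be met.

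**Odd $k$.** Add a triangle and a $(k-4)$-cycle, vertex-disjoint. Put $\beta_K=k$ everywhere. All degrees are odd and the number of vertices is even, so this is a demand.

An orientation meeting it has $y(v)=\pm k$ for all $v$. Since the net outflows sum to zero, the set $S=\{v:y(v)=k\}$ has size $k-1$. A cut misses an edge of each added odd cycle. Therefore
$$k(k-1)=y(S)\le|\delta(S)|\le(k-1)^2+(k-3),$$
which is false.

**Even $k$.** Add a triangle, a $(k-5)$-cycle and an edge $ab$, pairwise vertex-disjoint. Put $\beta_K=k-2$ at $a$ and $b$, and $\beta_K=k-1$ elsewhere. The parities are correct and the sum is $2k(k-2)$, so this is a demand.

An orientation meeting it has $y(v)\in\{\beta_K(v),\beta_K(v)-2k\}$. The second value must occur exactly $k-2$ times. So $S=\{v:y(v)=\beta_K(v)\}$ has size $k$. Then
$$k(k-1)-2\le y(S)\le|\delta(S)|\le k(k-2)+2+(k-6)+1=k(k-1)-3,$$
which is again false.

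### Step 2: gates

Attach half-edges, called *legs*, to raise every degree of $K$ to $2k-1$. In both cases this uses $2k-2$ legs. Attach one more leg anywhere. There are now $2k-1$ legs, with at most three at any vertex.

Designate any $k-1$ legs as *inputs* and the other $k$ as *outputs*. Prescribe
$$\beta(v)=\beta_K(v)+\#\{\text{outputs at }v\}-\#\{\text{inputs at }v\}.$$
Call the result a *gate*. Its prescribed values have the parity of the degrees, and they sum to $1$ modulo $2k$.

Consider an orientation of its edges and legs that meets these values. If $j$ legs point inward, then $2k-1-2j\equiv1\pmod{2k}$, so
$$j\in\{k-1,\,2k-1\}.$$
It is impossible for all inputs to point inward and all outputs outward, since the core would then meet $\beta_K$. Hence:

**(G1)** If all inputs point inward, then all outputs point inward.

**(G2)** The outputs do not all point outward.

A *reversed gate* has all prescribed values negated. It has the same two properties with "inward" and "outward" exchanged.

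**Claim.** *Substituting a gate for a loopless vertex of degree $2k-1$ preserves $(2k-1)$-edge-connectivity.*

*Proof.* Let $Q$ be the vertex set of the core. Every nonempty $S\subseteq Q$ has at least $2k-1$ edges or legs leaving it:

* This is clear for $|S|=1$ and for $S=Q$.
* For $2\le|S|\le|Q|-2$, the complete graph supplies at least $2(2k-4)$ edges.
* For $|S|=|Q|-1$, there are at least $2k-3$ edges and at least $2k-4$ legs.

Every nonempty set outside $Q$ keeps its old cut size. It remains to consider a cut that splits both $Q$ and its complement. If it splits $Q$ into $Q_1,Q_2$, then
$$2e(Q_1,Q_2)=|\delta(Q_1)|+|\delta(Q_2)|-|\delta(Q)|\ge2k-1.$$
The same calculation applies to the complement of $Q$. Adding the two bounds proves the claim. ∎

### Step 3: the graph

A *bundle* consists of $k-1$ parallel edges. With indices in $\mathbb Z_{2k}$, form a cycle of bundles through the vertices
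$$\dots,\ u_i,\ A_i,\ B_i,\ C_i,\ D_i,\ u_{i+1},\ \dots$$
For each $i$, add the single edges $A_iD_i$, $B_iu_{i+1}$ and $C_iu_{i+1}$. Finally add the $k$ *diagonals* $u_iu_{i+k}$.

This graph is $(2k-1)$-edge-connected. Every cut contains a positive even number of bundles, and four bundles are enough. If a cut contains exactly two, its sides are arcs of the cycle, and we need one more crossing edge:

* If both sides contain vertices $u_i$, one side contains at most $k$ consecutive ones. Their diagonals cross the cut.
* Otherwise one side is an interval of some $A_i,B_i,C_i,D_i$. If it contains $B_i$ or $C_i$, a single edge to $u_{i+1}$ crosses. If not, it is $\{A_i\}$ or $\{D_i\}$, and $A_iD_i$ crosses.

Each of $A_i,B_i,C_i,D_i$ has degree $2k-1$. Substitute gates for $A_i,C_i,D_i$ and a reversed gate for $B_i$, with legs assigned as follows.

| Gate | Inputs | Outputs |
|---|---|---|
| $A_i$ | bundle to $u_i$ | bundle to $B_i$, edge to $D_i$ |
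| $B_i$ (reversed) | bundle to $A_i$ | bundle to $C_i$, edge to $u_{i+1}$ |
| $C_i$ | bundle to $B_i$ | bundle to $D_i$, edge to $u_{i+1}$ |
| $D_i$ | bundle to $u_{i+1}$ | bundle to $C_i$, edge to $A_i$ |

By the claim, the resulting graph $J$ is $(2k-1)$-edge-connected.

Put $\beta(u_i)=-1$. This has the correct parity, since $d(u_i)=2k+1$. The four gates with index $i$ have total prescribed value $1-1+1+1=2$ modulo $2k$. The total over $J$ is therefore congruent to $2k(2-1)\equiv0$, so $\beta$ is a demand.

### Step 4: the demand cannot be met

Suppose an orientation of $J$ meets $\beta$. We first show that the $k-1$ edges between $u_i$ and $A_i$ do not all point into $A_i$.

If they did, (G1) would direct the edge $A_iD_i$ and the bundle $A_iB_i$ into $A_i$. All inputs of the reversed gate $B_i$ would then point outward. Hence the bundle $B_iC_i$ would point into $C_i$. By (G1) again, the bundle $C_iD_i$ would point into $C_i$. Now all outputs of $D_i$ would point outward, contrary to (G2).

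Let $a_i$ be the net flow from $u_i$ into $A_i$. We have just shown that
$$-(k-1)\le a_i\le k-3.$$
The net flow from the four gates with index $i$ into $u_{i+1}$ is congruent to $a_i+2$ modulo $2k$. Let $c_i=\pm1$ be the flow out of $u_i$ along its diagonal. The condition at $u_i$ reads $a_i-(a_{i-1}+2)+c_i\equiv-1$, that is,
$$a_i-a_{i-1}+c_i\equiv1\pmod{2k}.$$
The left side has absolute value at most $2k-3$, so it equals $1$. Summing over all $i$ and using $c_{i+k}=-c_i$ gives $0=2k$, a contradiction.

For odd $k$, the parity of each net outflow is automatic. So $J$ has no orientation with net outflows $\beta$ modulo $k$, although $\beta$ sums to zero modulo $k$. In other words, $J$ is not strongly $\mathbb Z_k$-connected.

### Step 5: the bipartite graph

Fix a reference orientation of $J$, with in-degrees $d_0^-$. Construct a bipartite graph $G$ as follows:

* Replace each vertex $v$ by two vertices $v',v''$ joined by $2k-1$ parallel edges.
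* Replace each reference arc $u\to v$ by an edge $u'v''$.

A cut of $G$ either separates some pair $v',v''$ or comes from a cut of $J$. Hence $G$ is $(2k-1)$-edge-connected. Define
$$f(v')=\frac{d_J(v)+\beta(v)}2-d_0^-(v),\qquad f(v'')=0.$$

We check that $f$ is compatible. Its total is $\beta(V(J))/2\equiv0\pmod k$, so (1) holds for the bipartition of $G$. For any other partition, the edges inside the parts form a nonempty cut of $G$, so there are at least $2k-1$ of them. Then $2m_X-2m_Y$ takes at least $k$ consecutive even values. Since the total of $f$ is even when $k$ is even, (1) holds for this partition too.

Suppose $H$ is an $f$-factor. In $J$, keep the reference direction of the edges corresponding to edges of $H$, and reverse the others. The out-degree of $v$ is then
$$d_H(v')-d_H(v'')+d_0^-(v)\equiv\frac{d_J(v)+\beta(v)}2\pmod k.$$
This orientation meets $\beta$, contrary to Step 4. Theorem 3 follows. ∎

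## References

Standard facts on total unimodularity and Menger's theorem may be found in [13].

1. N. Alon, M. Bucić and J. Davies, the lattice approximation lemma quoted as "ABD, Lemma 7" in [5, Section 2].
2. J. Edmonds, Minimum partition of a matroid into independent subsets, *J. Res. Nat. Bur. Standards* 69B (1965), 67–72.
3. M. Han, J. Li, Y. Wu and C.-Q. Zhang, Counterexamples to Jaeger's circular flow conjecture, *J. Combin. Theory Ser. B* 131 (2018), 1–11.
4. M. Hasanvand, Modulo factors with bounded degrees, arXiv:2205.09012.
5. A. Jafari, The modular Nash–Williams theorem, arXiv:2610.07034.
6. M. Kano, $[a,b]$-factorization of a graph, *J. Graph Theory* 9 (1985), 129–146.
7. H.-J. Lai, Mod $(2p+1)$-orientations and $K_{1,2p+1}$-decompositions, *SIAM J. Discrete Math.* 21 (2007), 844–850.
8. L. Lovász, On some connectivity properties of Eulerian graphs, *Acta Math. Acad. Sci. Hungar.* 28 (1976), 129–138.
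9. L. M. Lovász, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero 3-flows and modulo $k$-orientations, *J. Combin. Theory Ser. B* 103 (2013), 587–598.
10. Y. Lu, Z. Miao, Z. Tian and C.-Q. Zhang, Modulo $k$-orientations of highly edge-connected signed graphs, arXiv:2610.42019.
11. W. Mader, A reduction method for edge-connectivity in graphs, *Ann. Discrete Math.* 3 (1978), 145–164.
12. R. Naserasr, Jaeger conjecture and Jaeger–Zhang conjecture, arXiv:2611.08862.
13. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
14. C. Thomassen, Graph factors modulo $k$, *J. Combin. Theory Ser. B* 106 (2014), 174–177.
15. C. Thomassen, Y. Wu and C.-Q. Zhang, The 3-flow conjecture, factors modulo $k$, and the 1-2-3-conjecture, *J. Combin. Theory Ser. B* 121 (2016), 308–325.
16. W. T. Tutte, Graph factors, *Combinatorica* 1 (1981), 79–97.
17. Y. Wu, D. Ye, W. Zang and C.-Q. Zhang, Nowhere-zero 3-flows in signed graphs, *SIAM J. Discrete Math.* 28 (2014), 1628–1637.
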